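# Explicit maximal totally real embeddings for smooth complex connections

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pali and Salvy computed the fiberwise Taylor expansion of the complex structure adapted to a real torsion free connection. Their theorem assumes that the structure is real analytic along the fibers, and it includes an infinite list of integrability equations on the curvature. We show that all these equations are identities, for every smooth torsion free complex connection, as conjectured by Pali. We extend the theorem to complex connections and show that analyticity along the fibers is automatic near the zero section. We also determine when the structure exists: exactly when the expansion converges, exactly when the curvature satisfies Cauchy estimates, and exactly when the connection is induced by a holomorphic one through a smooth maximal totally real embedding. The coefficients of the expansion are written as integrals of positive functions, which gives a convergence test with a sharp constant.

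## 1 Introduction and statement of the main result

**Setting and definitions.**

Throughout, $M$ is a smooth manifold of dimension $n$, identified with the zero section of $T_M$. We fix a smooth torsion free complex covariant derivative operator $\nabla$ on $\mathbb{C}T_M$, with curvature $R$, and call it *real* if it preserves $T_M$. No analytic structure on $M$ is given. Norms are taken with respect to an auxiliary Riemannian metric, and endomorphisms carry the operator norm.

In local coordinates write $\nabla_\xi Y=\xi\cdot\partial_xY+\Gamma(\xi,Y)$. At a point $\eta=(x,v)$ of $T_M$, the vertical and horizontal lifts of $\xi\in\mathbb{C}T_{M,x}$ are the complex tangent vectors
$$T_\eta\xi=\xi\cdot\partial_v,\qquad H_\eta\xi=\xi\cdot\partial_x-\Gamma(\xi,v)\cdot\partial_v .$$
We set $E_\eta:=T_\eta\eta$ and $\zeta_\eta:=H_\eta\eta$.

We consider smooth almost complex structures $J$ on open neighborhoods $U\subseteq T_M$ of $M$ which agree along $M$ with $J^{\rm can}:\partial_{x^j}\mapsto\partial_{v^j}$. Near $M$, such a structure is described by a unique smooth family of endomorphisms $S^J_\eta$ of $\mathbb{C}T_{M,x}$, equal to $i\,\mathbb{I}$ along $M$, through
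$$T^{1,0}_{J,\eta}=\{H_\eta\xi-T_\eta S^J_\eta\xi\;:\;\xi\in\mathbb{C}T_{M,x}\}.\tag{1.1}$$
This is the section denoted $T^{-1}(H^\nabla-\overline A)$ in [Pali, Pa-Sa].

**Definition 1.1.** *Such a structure $J$ is **adapted** to $\nabla$ if it is integrable and $\zeta-iE$ is of type $(1,0)$ on $U$.*

Near $M$ the second condition reads $S^J_\eta\eta=i\eta$. If $\nabla$ is real, with geodesic flow $\Phi_t$, it reads $J\zeta=E$. It then says that the curves $\psi_\eta(t+is):=s\Phi_t(\eta)$ are $J$-holomorphic wherever they take values in $U$, which is the usual definition. Definition 1.1 itself does not require geodesics.

**Definition 1.2.** *A **holomorphic extension** of $\nabla$ consists of a smooth totally real embedding $\iota:M\to X$ into a complex manifold of dimension $n$, and a torsion free holomorphic connection $\nabla^X$ on $X$ which pulls back to $\nabla$ under the isomorphism $d\iota:\mathbb{C}T_M\to\iota^*T_X$.*

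If $Z(x)$ represents $\iota$ in holomorphic coordinates and $\widetilde\Gamma$ denotes the Christoffel symbols of $\nabla^X$, the condition is
$$Z'\,\Gamma(v,v)=Z''(v,v)+\widetilde\Gamma_{Z}(Z'v,Z'v).\tag{1.2}$$

**Notation 1.3.** We use the operators of [Pali, Pa-Sa]. The operator $\mathrm{Sym}_{r_1,\dots,r_s}$ sums over all permutations of the listed entries, $\mathrm{Circ}$ sums over the cyclic permutations of the first three entries, and $\theta_2$ is $\theta$ with its first two entries exchanged. With $\mu,\nu$ lists of vectors,
$$d_1^\nabla A(\xi_1,\xi_2,\mu):=\nabla_{\xi_1}A(\xi_2,\mu)-\nabla_{\xi_2}A(\xi_1,\mu),$$
$$(A\wedge_1B)(\xi_1,\xi_2,\nu,\mu):=A(\xi_1,B(\xi_2,\nu),\mu)-A(\xi_2,B(\xi_1,\nu),\mu).$$
The tensors $S_k$, $k\geqslant2$, are defined recursively by
$$S_k:=\frac{i}{(k+1)!\,k!}\,\mathrm{Sym}_{2,\dots,k+1}\Theta_k,$$
where $\Theta_2:=2R$ and, for $k\geqslant3$,
$$\Theta_k:=-2i\,(id_1^\nabla)^{k-3}(\nabla R)_2+\sum_{r=3}^{k-1}(r+1)!\sum_{p=2}^{r-1}(id_1^\nabla)^{k-1-r}(pS_p\wedge_1S_{r-p+1}).$$
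We write $S_k(\eta)$ for the endomorphism $\xi\mapsto S_k(\xi,\eta^k)$, where $\eta^k=(\eta,\dots,\eta)$, and we set
$$I_k:=\mathrm{Circ}\,\mathrm{Sym}_{3,\dots,k+1}\Theta_k.$$

The main theorem of Pali and Salvy [Pa-Sa, theorem 1.5] concerns a real $\nabla$, a neighborhood $U$ with connected fibers, and a structure $J$ assumed to be real analytic along the fibers. It states that $J$ is adapted if and only if $S^J$ has the expansion $i\,\mathbb{I}+\sum_kS_k$ and $I_k=0$ for all $k\geqslant6$. It also expresses $S_k$ through curvature monomials, with coefficients $C_D$ given by alternating sums. For complex $\nabla$, the vanishing of $I_4$ is proved in [Pali] and that of $I_5$ in [Pa-Sa], where computer checks of $I_6$ and $I_7$ are also reported. The vanishing of every $I_k$ is conjecture 1 of [Pali].

For a closed Riemannian manifold, an adapted structure exists near $M$ if and only if the metric is real analytic, and it is then unique. This is due to Guillemin–Stenzel [Gu-St], Lempert–Szőke [Le-Sz1], Szőke [Szo1] and, for the necessity of analyticity, Lempert [Lem]. Bielawski [Bie] and Szőke [Szo2] carried the theory over to real connections; see the summary in [Le-Sz2]. For real $\nabla$, the existence, uniqueness and regularity statements below overlap with these works. Our results cover all smooth complex connections, for which real analyticity is no longer necessary (example 5.1).

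**Notation 1.4.** For $a\geqslant0$ let $K_a(\eta)$ be the endomorphism $\xi\mapsto(\nabla^a_{\eta,\dots,\eta}R)(\xi,\eta)\eta$. For $D=(d_1,\dots,d_l)\in\mathbb{Z}_{\geqslant0}^l$, $l\geqslant1$, put
$$|D|:=\sum_jd_j,\qquad\|D\|:=|D|+2l,\qquad K^D:=K_{d_1}\circ\cdots\circ K_{d_l}.$$
Let $G(s,t):=\min(s,t)-st$ be the Dirichlet Green function of $-d^2/dt^2$ on $[0,1]$, and define
$$c_D:=\int_{[0,1]^l}(1-t_1)\,G(t_1,t_2)\cdots G(t_{l-1},t_l)\,(1-t_l)\prod_{j=1}^l\frac{t_j^{d_j}}{d_j!}\;dt\;>\;0 .$$
We consider the formal series
$$\mathbf S_\eta:=i\,\mathbb{I}+\sum_{k\geqslant2}(-i)^{k+1}\sum_{\|D\|=k}c_D\,K^D(\eta).\tag{1.3}$$

**Theorem 1.5.** (***Main theorem***) *Let $\nabla$ be a smooth torsion free complex covariant derivative operator over a smooth manifold $M$.*

**I.** *The following conditions are equivalent.*

- *(a) Some neighborhood of $M$ in $T_M$ carries a complex structure adapted to $\nabla$.*
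- *(b) $\nabla$ has a holomorphic extension.*
- *(c) Over each compact subset of $M$ there is a constant $C$ such that $\|\nabla^aR\|\leqslant C^{a+1}a!$ for all $a\geqslant0$.*
- *(d) Over each compact subset of $M$ there is a constant $C$ such that $\|K_a(\eta)\|\leqslant C^{a+1}a!\,|\eta|^{a+2}$ for all $a\geqslant0$.*
- *(e) Each point of $M$ has a neighborhood in $T_M$ on which the series (1.3) converges uniformly.*

*They hold whenever $\nabla$ is real analytic. For real $\nabla$, they hold if and only if $\nabla$ is real analytic for some analytic atlas compatible with the smooth structure.*

**II.** *Let $J$ be adapted to $\nabla$ over $U$. Then, near $M$, the section $S^J$ is the sum of (1.3). In particular $J$ is real analytic along the fibers near $M$, and its germ along $M$ is unique. If $\nabla$ is real and the fibers of $U$ are star-shaped about the origin, then $J$ is real analytic on all of $U$.*

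**III.** *Conversely, suppose that $U$ has connected fibers, that $J$ is real analytic on each fiber, and that the fiberwise Taylor series of $S^J$ is (1.3). Then $J$ is adapted to $\nabla$ over $U$.*

The last assertion of part II fails if $\nabla$ is allowed to be complex, or if the fibers are only assumed connected (examples 5.2 and 5.3). The algebraic input for the main theorem is the following result, whose first part is Pali's conjecture.

**Theorem 1.6.** *For every smooth torsion free complex covariant derivative operator:*

1. *$I_k=0$ for all $k\geqslant4$.*
2. *$S_k=(-i)^{k+1}\sum_{\|D\|=k}c_DK^D$ for all $k\geqslant2$.*
3. *If $\kappa:=\sum_{a\geqslant0}\|K_a(\eta)\|/a!<\pi^2$, then*
$$\sum_{k\geqslant2}\|S_k(\eta)\|\leqslant1-\sqrt\kappa\,\cot\sqrt\kappa .$$
*On the unit sphere of dimension $n\geqslant2$ this is an equality, and the series diverges when $\kappa=\pi^2$.*

To prove part 1 we identify the recursion of notation 1.3 with Fedosov's iteration [Fed], in the form used by Emmrich and Weinstein [Em-We] for torsion free connections. The induction in subsection 2.2 is the standard flatness argument for that iteration. The formula for $c_D$ is suggested by the description of adapted structures through Jacobi fields at imaginary time [Le-Sz1, Ha-Ki]. The main step in theorem 1.5 is proposition 3.2, which recovers a holomorphic connection from a merely smooth adapted structure. It is a converse to the construction by the holomorphic exponential map in [Bie].

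**Remark 1.7.** Torsion causes no further difficulty. If $\nabla$ has torsion $\tau$, then $\nabla-\frac12\tau$ is torsion free and has the same field $\zeta$, hence the same adapted structures. Theorem 1.5 applies to it, and computing $S^J$ with the horizontal lift of $\nabla$ adds the single term $-\frac12\tau(\cdot,\eta)$.

## 2 Proof of theorem 1.6

### 2.1 An equivalent definition of the tensors $S_k$

Let $\mathcal P^q_k$ be the space of smooth $\mathbb{C}T_M$-valued $q$-forms on $M$ depending on $\eta$ as homogeneous polynomials of degree $k$. Thus $S_k\in\mathcal P^1_k$. Let $\delta:=\sum_jdx^j\wedge\partial_{v^j}$, and let $\delta^*$ be the interior product with $\eta$. Then $\delta^2=0$, $(\delta^*)^2=0$, and Euler's identity gives
$$\delta\delta^*+\delta^*\delta=(q+k)\,\mathbb{I}\quad\text{on }\mathcal P^q_k.\tag{2.1}$$
Define $\beta_k\in\mathcal P^2_k$ by $\beta_1(\xi_1,\xi_2):=R(\xi_1,\xi_2)\eta$ and, for $k\geqslant2$,
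$$\beta_k(\xi_1,\xi_2):=\Big[d_1^\nabla S_k+\sum_{p=2}^{k-1}pS_p\wedge_1S_{k-p+1}\Big](\xi_1,\xi_2,\eta^k).$$

**Lemma 2.1.** *We have*
$$\Theta_{k+1}(\xi_1,\xi_2,\eta^k)=(k+1)!\,\beta_k(\xi_1,\xi_2),\qquad k\geqslant3,\tag{2.2}$$
$$S_{k+1}=-\frac{i}{k+2}\,\delta^*\beta_k,\qquad k\geqslant1.\tag{2.3}$$
*In particular $S_k(\eta)\eta=0$ for all $k\geqslant2$.*

**Proof.** By definition,
$$i\,\Theta_k(\xi,\eta^k)=(k+1)!\,S_k(\xi,\eta^k).\tag{2.4}$$
Covariant differentiation commutes with symmetrization, so
$$i\,d_1^\nabla\Theta_k(\xi_1,\xi_2,\eta^k)=(k+1)!\,d_1^\nabla S_k(\xi_1,\xi_2,\eta^k).$$
For $k\geqslant3$, separating the term $r=k$ in the definition of $\Theta_{k+1}$ gives
$$\Theta_{k+1}=i\,d_1^\nabla\Theta_k+(k+1)!\sum_{p=2}^{k-1}pS_p\wedge_1S_{k-p+1}.$$
This proves (2.2). Setting $\xi_2=\eta$ and using (2.4), we obtain $S_{k+1}(\eta)\xi=\frac{i}{k+2}\beta_k(\xi,\eta)$, which is (2.3) for $k\geqslant3$.

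Finally (2.4) gives $S_2=\frac i3K_0$ and $S_3=\frac1{12}K_1$. Since $\beta_1(\cdot,\eta)=K_0$ and $\beta_2(\cdot,\eta)=-\frac i3K_1$, identity (2.3) also holds for $k=1,2$. □

### 2.2 Vanishing of the integrability conditions in all degrees

Let $S:=i\,\mathbb{I}+\sum_{k\geqslant2}S_k$. With $e_j=\partial_{x^j}$, consider the vector fields
$$X_j:=He_j-TSe_j,$$
whose coefficients are formal power series in $v$ with smooth coefficients in $x$. Their brackets are vertical, say $[X_j,X_l]=-F(e_j,e_l)\cdot\partial_v$. The next lemma is the graded form of [Pali, theorem 1].

**Lemma 2.2.** *We have $F=\sum_{k\geqslant1}F_k$, where $F_k=\beta_k-i\,\delta S_{k+1}\in\mathcal P^2_k$.*

**Proof.** Put $S_0:=i\,\mathbb{I}$ and $Y_j:=Se_j$. There are three kinds of brackets. First,
$$[He_j,He_l]=-\big(R(e_j,e_l)v\big)\cdot\partial_v,$$
which contributes $\beta_1$ to $F$. Second,
$$[He_j,\,S_k(e_l,v^k)\cdot\partial_v]=\big(\nabla_{e_j}S_k(e_l,v^k)+S_k(\Gamma(e_j,e_l),v^k)\big)\cdot\partial_v .$$
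Since $\Gamma$ is symmetric and $\nabla S_0=0$, the mixed brackets contribute $\sum_{k\geqslant2}d_1^\nabla S_k$. Third, the bracket of the vertical parts contributes
$$(Y_l\cdot\partial_v)Y_j-(Y_j\cdot\partial_v)Y_l=\sum_{p\geqslant2}\ \sum_{q=0,2,3,\dots}(pS_p\wedge_1S_q)(e_j,e_l,v^{p+q-1}).$$
The terms with $q=0$ are $-i\,\delta S_p(e_j,e_l)$. Collecting degrees gives the result. □

**Proposition 2.3.** *The fields $X_j$ commute, and $\delta\beta_k=0$ for all $k\geqslant1$. Moreover $S$ is the only formal series $\widetilde S=i\,\mathbb{I}+\sum_{k\geqslant1}\widetilde S_k$, with $\widetilde S_k\in\mathcal P^1_k$, such that $\widetilde S_\eta\eta=i\eta$ and the fields $He_j-T\widetilde Se_j$ commute.*

**Proof.** Let $k\geqslant1$ and assume that $F$ has no term of degree less than $k$. By the Jacobi identity, the cyclic sum of $[X_m,F(e_j,e_l)\cdot\partial_v]$ over $(m,j,l)$ vanishes. The only term of $X_m$ which lowers the degree in $v$ is $-i\partial_{v^m}$. The part of degree $k-1$ of the Jacobi identity is therefore $\delta F_k=0$.

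By lemma 2.2 and $\delta^2=0$, we get $\delta\beta_k=0$. Then (2.3) and (2.1) give
$$i\,\delta S_{k+1}=\frac1{k+2}\,\delta\delta^*\beta_k=\beta_k ,$$
that is, $F_k=0$. The first two assertions follow by induction.

If $\widetilde S\neq S$, let $P\in\mathcal P^1_m$, $m\geqslant1$, be the lowest nonzero term of $\widetilde S-S$. Comparing the brackets in degree $m-1$ gives $\delta P=0$, and the condition $\widetilde S_\eta\eta=i\eta$ gives $\delta^*P=0$. This contradicts (2.1). □

**Proof of theorem 1.6, part 1.** Let $k\geqslant3$, and let $b$ be the tensor, symmetric in its last $k$ entries, such that $b(\xi_1,\xi_2,\eta^k)=\beta_k(\xi_1,\xi_2)$. By (2.2),
$$\mathrm{Sym}_{3,\dots,k+2}\Theta_{k+1}=k!\,(k+1)!\,b.$$
On the other hand,
$$k\,(\mathrm{Circ}\,b)(\xi_1,\xi_2,\xi_3,\eta^{k-1})=\delta\beta_k(\xi_1,\xi_2,\xi_3)=0 .$$
Since $\mathrm{Circ}\,b$ is symmetric in its last $k-1$ entries, it vanishes. Thus $I_{k+1}=0$. □

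### 2.3 Expliciting the coefficients

For an endomorphism-valued polynomial $P(\eta)$, set $(\mathcal DP)(\eta):=(\nabla_\eta P)(\eta)$. In coordinates,
$$\mathcal DP=v\cdot\partial_xP-\Gamma(v,v)\cdot\partial_vP+[\Gamma(v,\cdot),P].\tag{2.5}$$
The operator $\mathcal D$ is a derivation for composition, and $\mathcal DK_a=K_{a+1}$.

**Lemma 2.4.** *For all $k\geqslant2$,*
$$i(k+2)\,S_{k+1}=\mathcal DS_k-\sum_{p=2}^{k-1}S_p\circ S_{k+1-p}.\tag{2.6}$$

**Proof.** Differentiating the identity $S_p(\eta,\eta^p)=0$ covariantly and along the fiber gives
$$\nabla_\xi S_p(\eta,\eta^p)=0,\qquad pS_p(\eta,Y,\eta^{p-1})=-S_p(Y,\eta^p).$$
Hence $d_1^\nabla S_k(\xi,\eta,\eta^k)=-(\mathcal DS_k)(\eta)\xi$ and
$$(pS_p\wedge_1S_q)(\xi,\eta,\eta^{p+q-1})=S_p(\eta)S_q(\eta)\xi.$$
Insert these in the identity $-i(k+2)S_{k+1}(\eta)\xi=\beta_k(\xi,\eta)$, which is (2.3). □

**Lemma 2.5.** *We have $c_{(0)}=1/3$. For $D\neq(0)$,*
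$$(\|D\|+1)\,c_D=\sum_{j:\,d_j>0}c_{D-1_j}+\sum_{h=1}^{l-1}c_{(d_1,\dots,d_h)}\,c_{(d_{h+1},\dots,d_l)},\tag{2.7}$$
*where $1_j$ is the $j$-th unit vector.*

**Proof.** First, $c_{(0)}=\int_0^1(1-t)^2dt=1/3$. For (2.7) we vary the left endpoint of the interval, as in Hadamard's variational formula. The Green function of $[a,1]$ is
$$G_a(s,t)=\frac{(\min(s,t)-a)(1-\max(s,t))}{1-a},$$
and $\partial_aG_a(s,t)|_{a=0}=-(1-s)(1-t)$. An affine change of variables gives
$$\int_{[a,1]^l}(1-t_1)\prod_{h=1}^{l-1}G_a(t_h,t_{h+1})\,(1-t_l)\prod_{j=1}^l\frac{(t_j-a)^{d_j}}{d_j!}\,dt=(1-a)^{\|D\|+1}c_D .$$

Differentiate at $a=0$. Since $D\neq(0)$, the integrand vanishes on each face $t_j=a$, so there is no boundary term. Differentiating $(t_j-a)^{d_j}$, for $d_j>0$, contributes $-c_{D-1_j}$. Differentiating $G_a(t_h,t_{h+1})$ splits the integral into a product and contributes $-c_{(d_1,\dots,d_h)}c_{(d_{h+1},\dots,d_l)}$. □

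**Proof of theorem 1.6, parts 2 and 3.** Write $S_k=(-i)^{k+1}W_k$. Then $W_2=K_0/3$, and (2.6) becomes
$$(k+2)W_{k+1}=\mathcal DW_k+\sum_{p=2}^{k-1}W_p\circ W_{k+1-p}.$$
Since $\mathcal DK^D=\sum_jK^{D+1_j}$, lemma 2.5 shows by induction that $W_k=\sum_{\|D\|=k}c_DK^D$. This is part 2.

Let $\gamma_l:=c_{(0,\dots,0)}$, with $l$ zeros. The integral operator with kernel $G$ has the orthonormal eigenbasis $\sqrt2\sin(m\pi t)$, $m\geqslant1$, with eigenvalues $(m\pi)^{-2}$. The coefficients of $1-t$ in this basis are $\sqrt2/(m\pi)$. Hence $\gamma_l=2\sum_{m\geqslant1}(m\pi)^{-2l}$.

For $D$ of length $l$, positivity of the integrand gives $c_D\leqslant\gamma_l/(d_1!\cdots d_l!)$. Therefore
$$\sum_{k\geqslant2}\|S_k(\eta)\|\leqslant\sum_{l\geqslant1}\gamma_l\kappa^l=\sum_{m\geqslant1}\frac{2\kappa}{m^2\pi^2-\kappa}=1-\sqrt\kappa\cot\sqrt\kappa .$$

On the unit sphere, $K_a=0$ for $a\geqslant1$, and $K_0(\eta)$ is $|\eta|^2$ times the orthogonal projection onto $\eta^\perp$. Thus $\kappa=|\eta|^2$ and $\|S_{2l}(\eta)\|=\gamma_l\kappa^l$. This gives equality for $\kappa<\pi^2$, and terms of norm at least $2$ for $\kappa=\pi^2$. □

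**Remark 2.6.** Up to normalization, (2.7) is the recursion of [Pa-Sa, lemma 3.1]. The coefficients of that paper are therefore
$$C_D=-(-i)^{|D|}(\|D\|+1)!\,c_D.$$
In particular none of them vanishes, and they are unchanged when $D$ is reversed. The values $c_{(2,0)}=1/504$, $c_{(1,1)}=17/5040$ and $c_{(0,0,0)}=2/945$ give the numbers $10$, $17$ and $-32/3$ of [Pa-Sa, example 2.14].

## 3 The holomorphic connection of an adapted structure

We use the following uniqueness theorem. It is the case of a single vector field in a standard consequence of the Baouendi–Treves approximation theorem; see [Ba-Tr] and [BCH, chapter II].

**Theorem 3.1.** (Baouendi–Treves) *Let $L$ be a smooth complex vector field near a point $q$ of the hyperplane $\{s=0\}\subset\mathbb{R}^m\times\mathbb{R}_s$, with $Ls\neq0$. Suppose that $L$ annihilates $m$ smooth functions whose restrictions to $\{s=0\}$ have $\mathbb{C}$-linearly independent differentials at $q$. Then every smooth solution of $Lh=0$ which vanishes on $\{s=0\}$ near $q$ vanishes in a neighborhood of $q$.*

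Let $J$ be adapted to $\nabla$ and let $p\in M$. By the Newlander–Nirenberg theorem, there are smooth coordinates $z=(z^1,\dots,z^n)$ near $p$ in $T_M$ which are holomorphic for $-J$. They are annihilated by $T^{1,0}_J$, and in particular by $\zeta-iE$. Set $Z(x):=z(x,0)$. Along $M$ we have $dz=Z'\,(dx-i\,dv)$, so the complex matrix $Z'$ is invertible.

**Proposition 3.2.** *There are symmetric holomorphic Christoffel symbols $\widetilde\Gamma$ near $Z(p)\in\mathbb{C}^n$ which satisfy (1.2) near $p$. If $\mathrm{Exp}$ is their exponential map, then near $(p,0)$*
$$z(x,v)=\mathrm{Exp}_{Z(x)}\big(-iZ'(x)v\big).\tag{3.1}$$

**Proof.** *Step 1: a full set of first integrals.* Introduce a real variable $s$, and work near $q=(p,0,0)$ with
$$L:=\zeta-i\partial_s,\qquad f(x,v,s):=z(x,sv).$$
By homogeneity, $s\,Lf(x,v,s)=\big((\zeta-iE)z\big)(x,sv)=0$, so $Lf=0$. Since $L$ commutes with $\partial_s$, it also annihilates the $\mathbb{C}^n$-valued functions
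$$w:=i\partial_sf=\zeta f,\qquad u:=i\partial_sw=\zeta w .$$
On $\{s=0\}$ we have
$$f=Z(x),\qquad w=Z'(x)v,\qquad u=Z''(v,v)-Z'\,\Gamma(v,v).\tag{3.2}$$
Thus the $2n$ functions $f^a,w^a$ satisfy the hypothesis of theorem 3.1, and $(df^a,dw^a,ds)$ is a complex coframe near $q$.

*Step 2: $u$ is quadratic in $w$.* Define complex vector fields $Q_1,\dots,Q_n$ by
$$Q_af=0,\qquad Q_aw^b=\delta_a^b,\qquad Q_as=0 .$$
The brackets $[L,Q_a]$ and $[Q_a,Q_b]$ annihilate $f$, $w$ and $s$, so they vanish. Hence $L$ annihilates
$$g_{ab}:=-\tfrac12\,Q_aQ_bu=g_{ba},$$
and it also annihilates every $Q_cg_{ab}$.

The fields $Q_a$ are tangent to $\{s=0\}$, and there (3.2) gives $Q_a=\big(Z'(x)^{-1}e_a\big)\cdot\partial_v$. On this hyperplane $u$ is a quadratic form in $v$. Therefore, on $\{s=0\}$, the functions $g_{ab}$ depend only on $x$, and
$$u=-\sum_{a,b}g_{ab}\,w^aw^b,\qquad Q_cg_{ab}=0.\tag{3.3}$$
By theorem 3.1, $Q_cg_{ab}=0$ on a product neighborhood $O\times B\times(-\varepsilon,\varepsilon)$ of $q$.

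*Step 3: the coefficients are holomorphic.* Fix $s_0\in(0,\varepsilon)$. On the slice $\{s=s_0\}$, the map $f=z(x,s_0v)$ is a diffeomorphism from $O\times B$ onto an open subset of $\mathbb{C}^n$ containing $Z(O)$. The $n$ independent fields $Q_c$ are tangent to this slice and annihilate $f$. They therefore correspond, under $f$, to a frame of $T^{0,1}\mathbb{C}^n$. It follows that
$$g_{ab}(x,v,s_0)=\widetilde\Gamma_{ab}\big(f(x,v,s_0)\big),$$
with holomorphic $\mathbb{C}^n$-valued functions $\widetilde\Gamma_{ab}$.

The field $\zeta$ vanishes on $\{v=0\}$, so $Lg_{ab}=0$ gives $\partial_sg_{ab}(x,0,s)=0$. Hence
$$g_{ab}(x,0,0)=g_{ab}(x,0,s_0)=\widetilde\Gamma_{ab}(Z(x)).$$
Together with (3.2) and (3.3), this is (1.2).

*Step 4: the exponential formula.* The function $u+\widetilde\Gamma_f(w,w)$ is annihilated by $L$, because $\widetilde\Gamma$ is holomorphic. It vanishes on $\{s=0\}$, hence near $q$ by theorem 3.1. Since $w=i\partial_sf$ and $u=-\partial_s^2f$, this says
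$$\partial_s^2f+\widetilde\Gamma_f(\partial_sf,\partial_sf)=0 .$$
So $s\mapsto z(x,sv)$ is the geodesic with initial point $Z(x)$ and initial velocity $-iZ'(x)v$. The products $sv$ fill a neighborhood of the origin, and (3.1) follows. □

**Corollary 3.3.** *If $J$ is adapted to $\nabla$ over $U$, then $\nabla$ has a holomorphic extension to a neighborhood of $M$ in $(U,-J)$. Moreover $S^J$ is the sum of (1.3) near $M$.*

**Proof.** Two local holomorphic connections inducing $\nabla$ differ by a holomorphic tensor which vanishes on $M$. Since $M$ is maximally totally real, they have the same germs along $M$. The connections of proposition 3.2 thus define a section, over the closed set $M$, of the sheaf of torsion free holomorphic connections. By paracompactness this section extends to a neighborhood of $M$.

By (1.1),
$$S^J=(\partial_vz)^{-1}\partial_xz-\Gamma(\cdot,v).$$
By (3.1) this extends, locally in $x$, to a smooth function which is holomorphic in $v$ on a complex ball. It is therefore the sum of its fiberwise Taylor series. The brackets of the fields $He_j-TS^Je_j$ are vertical and of type $(1,0)$, so they vanish. Also $S^J_\eta\eta=i\eta$. Proposition 2.3 and theorem 1.6 identify the Taylor series with (1.3). □

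## 4 Proof of the existence criterion

We prove part I of theorem 1.5. The implication (a)⇒(b) is corollary 3.3, and (c)⇒(d) is immediate.

### 4.1 From a holomorphic extension to convergence

**(b)⇒(c).** The tensor $\nabla^aR$ is the pull-back of $(\nabla^X)^aR^X$. In a holomorphic chart centered at a point of $\iota(M)$, choose a polydisc of radius $2r$ on which $\widetilde\Gamma$ and $R^X$ are bounded. Fix $a\geqslant1$. For $0\leqslant j\leqslant a$, let $m_j$ be the supremum of the components of $(\nabla^X)^jR^X$ on the polydisc of radius $2r-jr/a$. For $j<a$, Cauchy's inequality gives
$$m_{j+1}\leqslant\big(a/r+C(j+4)\big)m_j\leqslant C'a\,m_j .$$
Thus $m_a\leqslant(C'a)^am_0\leqslant(C'e)^a\,a!\,m_0$. Pulling back and passing from components to norms costs locally a factor $(C'')^{a+4}$. This proves (c).

**(d)⇒(e).** Over a compact subset of $M$, condition (d) gives $r>0$ such that $\kappa\leqslant1$ for $|\eta|\leqslant r$. By theorem 1.6, $\|S_k(\eta)\|\leqslant1$ there for all $k$. By homogeneity the series converges uniformly for $|\eta|\leqslant r/2$.

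### 4.2 From convergence to a smooth adapted structure

**(e)⇒(a).** Condition (e) gives no direct control on derivatives in $x$. We obtain the smoothness of the sum from the equation it satisfies.

On a small coordinate neighborhood $O\subset M$ we have $\|S_k(x,v)\|\leqslant C$ for all $k$ and all real $v$ with $|v|\leqslant r$. By the polarization inequality, the associated symmetric $k$-linear form has norm at most $C(e/r)^k$. Hence $\|S_k(x,v)\|\leqslant C(2e|v|/r)^k$ for complex $v$. Consequently
$$\Sigma:=\sum_{k\geqslant2}S_k$$
converges locally uniformly, with all its $v$-derivatives, on $O\times B$ for some ball $B\subset\mathbb{C}^n$ centered at $0$.

Summing (2.6) and using $S_2=\frac i3K_0$, we get in the sense of distributions
$$\mathcal D\Sigma=K_0+\Sigma^2+i\,(v\cdot\partial_v+1)\Sigma .$$
By (2.5), this expresses $v\cdot\partial_x\Sigma$ as a polynomial in $\Sigma$, $\partial_v\Sigma$ and $v$, with coefficients smooth in $x$.

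We now use the spaces $\mathcal A^m$ of lemma 6.1. The entries of $\Sigma$ lie in $\mathcal A^0$. If they lie in $\mathcal A^m$, then so do those of $v\cdot\partial_x\Sigma$, and the lemma shows that the entries of $\Sigma$ lie in $\mathcal A^{m+1}$. By induction and Sobolev embedding, $\Sigma$ is smooth.

The sum $\mathbf S=i\,\mathbb{I}+\Sigma$ is intrinsic and equals $i\,\mathbb{I}$ on $M$. Through (1.1) it defines a smooth almost complex structure $J$ near $M$ which extends $J^{\rm can}$. The brackets of the fields $He_j-T\mathbf Se_j$ are holomorphic in $v$, and their Taylor series vanish by proposition 2.3. So $J$ is integrable. Finally $\mathbf S_\eta\eta=i\eta$ by lemma 2.1, so $J$ is adapted.

### 4.3 Comparison with real analyticity

If $\nabla$ is real analytic, its Christoffel symbols extend holomorphically in each analytic chart. The proof of (b)⇒(c) is local, so (c) holds. In this case the estimates of subsection 4.1 hold for complex $x$ as well, so the sum of (1.3) is jointly real analytic. This also proves the existence statement which [Pali] derives conditionally on conjecture 1.

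Conversely, let $\nabla$ be real and assume (b). By (1.2), $\iota$ maps geodesics of $\nabla$ to geodesics of $\nabla^X$. Hence, for small $v\in T_{M,p}$,
$$Z(\exp_pv)=\mathrm{Exp}_{Z(p)}(Z'(p)v),$$
and the right hand side is real analytic in $v$. Thus $\iota(M)$ is a real analytic submanifold of $X$, and the normal coordinates of $\nabla$ form an analytic atlas for it. In this atlas $Z$ is analytic, and so is $\Gamma$ by (1.2). This completes the proof of part I. □

## 5 The structure away from the zero section

### 5.1 Proof of part II

The assertions near $M$ follow from corollary 3.3. Assume now that $\nabla$ is real and that the fibers of $U$ are star-shaped. Give $M$ the analytic atlas of subsection 4.3. By (3.1), the open set $\Omega\subseteq U$ on which $J$ is real analytic contains $M$. We propagate analyticity by an argument of Hartogs type.

If $\Omega\neq U$, there is $\eta_0\in U\setminus\Omega$ such that $s\eta_0\in\Omega$ for $0\leqslant s<1$. Let $h$ be a $J$-holomorphic function near $\eta_0$, and put
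$$\varphi(\eta,\lambda):=h(\psi_\eta(\lambda)).$$
For some small $\varepsilon>0$, this function is bounded, and holomorphic in $\lambda$, for $|\lambda-i|<4\varepsilon$ and $\eta$ near $\eta_0$. Also $\varphi(\eta,i)=h(\eta)$.

Let $\lambda_0:=i(1-\varepsilon)$. The function $h$ is real analytic at points of $\Omega$, and the geodesic flow is real analytic. So $\varphi$ is jointly real analytic near $(\eta_0,\lambda_0)$. Being holomorphic in $\lambda$, it extends to a bounded holomorphic function on $\Delta\times\{|\lambda-\lambda_0|<\rho\}$, where $\Delta\subset\mathbb{C}^{2n}$ is a polydisc centered at $\eta_0$ and $0<\rho\leqslant3\varepsilon$.

Its Taylor coefficients $\varphi_k(\eta)$ at $\lambda_0$ satisfy
$$|\varphi_k|\leqslant C\rho^{-k}\ \text{ on }\Delta,\qquad|\varphi_k|\leqslant C(3\varepsilon)^{-k}\ \text{ on }\Delta\cap\mathbb{R}^{2n}.$$
Choose $\theta\in(0,1)$ such that $(3\varepsilon)^{1-\theta}\rho^\theta\geqslant2\varepsilon$. Lemma 6.2 gives $|\varphi_k|\leqslant C(2\varepsilon)^{-k}$ on a smaller polydisc independent of $k$. Hence $h=\sum_k\varphi_k\,(i\varepsilon)^k$ is real analytic near $\eta_0$. Applying this to a system of $J$-holomorphic coordinates gives $\eta_0\in\Omega$, a contradiction. □

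### 5.2 Proof of part III

The field $(J-i)(\zeta-iE)$ is analytic on each fiber, and its Taylor series at the origin vanishes by lemma 2.1. So it vanishes on $U$.

By proposition 2.3, the Nijenhuis tensor $N_J$ also has vanishing fiberwise Taylor series along $M$. Since $N_J$ involves $\partial_xJ$, we must check that it is analytic on enough fibers.

Fix $(x_0,v_0)\in U$. Choose a ball $O\ni x_0$ and a bounded connected open set $V\subset\mathbb{R}^n$ containing $0$ and $v_0$, with $\overline O\times\overline V\subset U$. Let $O_m$ be the set of $x\in O$ such that $J(x,\cdot)$ extends holomorphically, with bound $m$, to
$$V_m:=\{v\in\mathbb{C}^n:\ \mathrm{Re}\,v\in V,\ |\mathrm{Im}\,v|<1/m\}.$$
These sets cover $O$, and they are closed in $O$ by Montel's theorem. By Baire's theorem, the union of their interiors is dense.

Let $x$ be interior to $O_m$. For large $k$ put
$$q_k:=2^k\big(J(x+2^{-k}e_j,\cdot)-J(x,\cdot)\big).$$
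Then $q_{k+1}-q_k$ is $O(2^k)$ on $V_m$, and it is $O(2^{-k})$ on $V$ because $J$ is smooth. By lemma 6.2 with $\theta=1/4$, it is $O(2^{-k/2})$ on a complex neighborhood of each point of $V$. Thus $\partial_{x^j}J(x,\cdot)=\lim q_k$ is analytic on $V$.

It follows that $N_J(x,\cdot)$ is analytic on $V$, hence zero there. This holds for a dense set of $x\in O$, so $N_J(x_0,v_0)=0$ by continuity. The proof of theorem 1.5 is complete. □

### 5.3 Sharpness of the hypotheses

**Example 5.1.** *For complex $\nabla$, existence does not imply analyticity.* On $M=\mathbb{R}$ take $\Gamma(v,v)=i\,a(x)v^2$, where $a\not\equiv0$ is real, smooth and compactly supported. Then $R=0$, so an adapted structure exists near $M$. The imaginary part of $\nabla$ is a nonzero tensor with compact support, so $\nabla$ is not analytic in any atlas.

**Example 5.2.** *For complex $\nabla$, analyticity along the fibers can fail away from $M$, even when the fibers are convex.* On $M=\mathbb{R}^2$ take $\Gamma(v,v)=(0,iv_1^2)$, and let $U=\{|v_2|<1\}$. The field
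$$\zeta-iE=v\cdot\partial_x-i\big(v_1\partial_{v_1}+(v_2+v_1^2)\partial_{v_2}\big)$$
annihilates
$$z_1=x_1-iv_1,\qquad z_2=x_2-iv_2+\tfrac i2x_1^2+x_1v_1,$$
and also the real function $v_1-v_2/v_1$.

Let $\chi\not\equiv0$ be real, smooth and supported in $[4,5]$. Set $h:=\chi(v_1-v_2/v_1)$ for $v_1>1$, and $h:=0$ elsewhere. Then $h$ is smooth on $U$, and $(z_1,z_2+h)$ is a diffeomorphism onto an open subset of $\mathbb{C}^2$. Declaring it antiholomorphic defines an adapted structure $J_h$.

Near $M$, $J_h$ agrees with the real analytic structure $J_0$ defined by $(z_1,z_2)$. But $J_h\neq J_0$, since a nonconstant real function cannot be antiholomorphic. So $J_h$ is not analytic along the fibers of $U$.

**Example 5.3.** *For real $\nabla$, connected fibers do not suffice in part II.* Take $\Gamma=0$ on $\mathbb{R}^2$ and $U=\mathbb{R}^2\times V$, where $V$ is the $\frac1{10}$-neighborhood of the broken line joining $(0,0)$, $(2,0)$ and $(2,2)$. Let $\chi\not\equiv0$ be real, smooth and supported in $[\frac12,\frac34]$. Set $h:=\chi(v_2/v_1)$ for $v_1>1$, and $h:=0$ elsewhere. As above, $(x_1-iv_1,\ x_2-iv_2+h)$ defines an adapted structure which is not analytic along the fibers of $U$.

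## 6 Appendix

Let $O\subset\mathbb{R}^n$ be open and let $B\subset\mathbb{C}^n$ be a ball centered at $0$. Denote by $\mathcal A^m$ the space of continuous functions on $O\times B$ which are holomorphic in $v\in B$ and belong to the Sobolev space $H^m_{\rm loc}(O\times B)$.

**Lemma 6.1.** *The space $\mathcal A^m$ is an algebra, stable under $\partial_v$. If $h\in\mathcal A^m$ and $v\cdot\partial_xh\in\mathcal A^m$, then $h\in\mathcal A^{m+1}$.*

**Proof.** The space $H^m_{\rm loc}\cap L^\infty_{\rm loc}$ is an algebra, by the Gagliardo–Nirenberg inequalities. By the mean value property, a function holomorphic in $v$ is locally equal to its convolution in $v$ with a radial mollifier, and derivatives in $v$ can be moved onto the mollifier. Hence $\mathcal A^m$ is stable under $\partial_v$, and the Sobolev condition only needs to be checked on derivatives in $x$.

For the last assertion, multiply by a cut-off function of $x$. This preserves the hypotheses, so we may assume that $h$ has compact support in $x$. Let $\hat h(y,v)$ be its Fourier transform in $x$, which is holomorphic in $v$.

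Take concentric balls $B'\Subset B''\Subset B$. Every holomorphic function $\phi$ on $B$ satisfies
$$\phi(v)=\int_0^1\big[\partial_{v_1}(v_1\phi)\big](tv_1,v_2,\dots,v_n)\,dt .$$
Cauchy's estimates then give $\|\phi\|_{L^2(B')}\leqslant C\|v_1\phi\|_{L^2(B'')}$. After a rotation, we obtain for every $y\in\mathbb{R}^n$
$$|y|\,\|\hat h(y,\cdot)\|_{L^2(B')}\leqslant C\,\|(y\cdot v)\,\hat h(y,\cdot)\|_{L^2(B'')} .$$
The function $i(y\cdot v)\hat h$ is the Fourier transform of $v\cdot\partial_xh$. Squaring, multiplying by $(1+|y|^2)^m$ and integrating in $y$ gives the result. □

**Lemma 6.2.** *Let $\Delta\subset\mathbb{C}^m$ be a polydisc with real center and let $0<\theta<1$. There is a concentric polydisc $\Delta'$ with the following property. If $h$ is holomorphic on $\Delta$, with $|h|\leqslant A$ on $\Delta$ and $|h|\leqslant a\leqslant A$ on $\Delta\cap\mathbb{R}^m$, then $|h|\leqslant a^{1-\theta}A^\theta$ on $\Delta'$.*

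**Proof.** Let $\omega:=(1-\theta)^{1/m}$. In a half disc, the harmonic measure of the diameter is at least $\omega$ at points close enough to the center. By the two-constants theorem, a holomorphic function of one variable bounded by $1$ on the disc, and by $b\leqslant1$ on the real diameter, is bounded by $b^\omega$ on a fixed smaller disc. Applying this to $h/A$ in each variable in turn gives $|h|/A\leqslant(a/A)^{\omega^m}$ on a smaller polydisc. □
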